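\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dR}{\delta_{\mathrm R}}
\newcommand{\tra}{\mathsf t}
\newcommand{\rfl}{\mathsf r}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Velocity-independent soliton interferometry with a scale-invariant barrier obtained from a spatially dependent dark state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bright matter-wave solitons can be split and recombined at a narrow barrier, but even an ideal $\delta$-function barrier splits equally at only one velocity. We show how to remove this restriction using the dark state of a $\Lambda$ system. A two-photon detuning, together with a Gaussian admixture in quadrature to a Hermite--Gaussian control beam, produces a barrier with inverse-square tails and a zero-energy resonance. As this barrier narrows, its transmission tends to one half at all high velocities. We derive the transmission in closed form, with an error bound, and prove that a ring interferometer with fixed laser settings can approach unit contrast over an arbitrarily large ratio of velocities. The proof covers the three-component Gross--Pitaevskii equation with spontaneous decay and unequal scattering lengths.
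\end{abstract}

\maketitle

Bright solitons of attractively interacting Bose--Einstein condensates \cite{Strecker,Khaykovich,Cornish} travel without spreading, which makes them appealing wave packets for atom interferometry. A narrow barrier can both divide a soliton and recombine its two parts \cite{Martin,Helm12,Polo,Helm14,Helm15}, as has been observed \cite{Wales}. Spatially dependent dark states provide barriers much narrower than an optical wavelength \cite{Dum,Lacki,Jendrzejewski,Wang}, and Grimshaw, Billam, and Gardiner \cite{GBG} proposed a soliton interferometer built on one such barrier. In their simulations the contrast approaches unity as the barrier narrows, provided the velocity $v$ is retuned for each width. They point out that the width and area of their barrier are locked together. The ratio $\gamma$ of kinetic energy to barrier height therefore stays near $0.6$, and the $\delta$-function limit $\gamma\to0$ is out of reach. That limit, in which the splitting of fast solitons is rigorously understood \cite{HMZ}, has a drawback of its own. The transmission $T_\delta=v^2/(v^2+v_0^2)$ is balanced only at $v_0$, and runs from $0.2$ to $0.8$ between $v_0/2$ and $2v_0$. We propose a barrier, made from the same two optical modes as in Ref.~\cite{GBG}, that reaches $\gamma\to0$ and, in this limit, splits equally whatever the velocity. We treat the complete interferometer analytically, first in a single-state model and then in the full $\Lambda$ system.

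The mechanism is scale invariance. Singular inverse-square potentials are known to admit connection conditions that transmit a fixed fraction of any wave packet: Miyazaki and Tsutsui found equal splitting for one repulsive potential of this kind \cite{Miyazaki}, and energy-independent amplitudes arise at a fixed point of the contact coupling studied by Burgess \textit{et al.} \cite{Burgess}. Our two optical ingredients have also appeared separately. Bienias \textit{et al.} used a two-photon detuning to make subwavelength traps \cite{Bienias}, and Wang \textit{et al.} analyzed a residual quadrature field as an imperfection \cite{Wang}. We show that in the right proportion they give a smooth potential that realizes a scale-invariant connection, and we control the nonlinear dynamics uniformly as this potential becomes singular.

We consider states $\ket{g_1}$, $\ket{g_2}$, and $\ket e$ in a quasi-one-dimensional guide, and use soliton units $\hbar=m=|g^{\mathrm{1D}}_{11}|N=1$ \cite{GBG}. The vector Gross--Pitaevskii equation (GPE) is
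\begin{align}
i\partial_t\Psi&=[H_0+\Omega K(x)]\Psi+\mathcal N(\Psi),\label{vgpe}\\
H_0&=-\tfrac12\partial_x^2+\dR\ket{g_2}\bra{g_2}-(\Delta+\tfrac i2\Gamma_e)\ket e\bra e,\nonumber\\
\Omega K&=\tfrac12\ket e\big(\Omega'\bra{g_1}+\Omega_{\mathrm c}\bra{g_2}\big)+\mathrm{H.c.}\nonumber
\end{align}
Here $\dR$ and $\Delta$ are the two- and one-photon detunings, and $\Gamma_e\geq0$ is the linewidth. The interactions are $\mathcal N_j=\sum_k g_{jk}|\psi_k|^2\psi_j$, where $g_{11}=-1$ and the other $g_{jk}$ are arbitrary real constants. For the probe and control Rabi frequencies we take
\begin{equation}
\Omega'=\Omega\,c(x)\,e^{-x^2/l^2},\qquad
\Omega_{\mathrm c}=\Omega\,\frac{x-ia}{w}\,e^{-x^2/l^2}.
\label{beams}
\end{equation}
The control is thus a first-order Hermite--Gaussian mode plus a weak zeroth-order mode in quadrature, with $a>0$. The factor $c$ makes the probe narrower than the control, so that arriving atoms meet the control first. We model it as any fixed smooth even function with $0\leq c\leq1$, $c(0)=1$, and $c=0$ for $|x|\geq\ell$. The control may be cut off smoothly anywhere beyond $\ell$. The scheme of Ref.~\cite{GBG} has $a=\dR=0$ and $c=1$.

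The dark state is $\ket d=(\ket{g_1}-\zeta\ket{g_2})/(1+|\zeta|^2)^{1/2}$, with $\zeta=wc/(x-ia)$. Projecting Eq.~(\ref{vgpe}) onto $\Psi=\psi\ket d$ gives the scalar GPE
\begin{equation}
i\partial_t\psi=H\psi-n|\psi|^2\psi,\quad
H=\tfrac12(-i\partial_x-A)^2+V.
\label{sgpe}
\end{equation}
The function $n=-\sum_{jk}g_{jk}|d_j|^2|d_k|^2$ is bounded, and equals $1$ for $|x|\geq\ell$. With $D=x^2+a^2+w^2c^2$,
\begin{align}
A&=i\langle d|\partial_xd\rangle=\frac{aw^2c^2}{(x^2+a^2)D},\nonumber\\
V&=\frac{w^2|c-(x-ia)\partial_xc|^2}{2D^2}+\frac{\dR w^2c^2}{D}.\nonumber
\end{align}
We define a width $b$ and two dimensionless parameters by
\begin{equation}
b^2=a^2+w^2,\qquad \mu=a/b,\qquad \nu^2=\tfrac14+2\dR w^2.
\end{equation}
Setting $c=1$ in $V$ gives
\begin{equation}
V_0(x)=\frac{\nu^2-\frac14}{2(x^2+b^2)}+\frac{(1-\mu^2)b^2}{2(x^2+b^2)^2}.
\label{V0}
\end{equation}
The envelope matters little. Since $1-c=O(x^2)$, $\partial_xc=O(x)$, and $D\geq\mu^2(x^2+b^2)$, we have, uniformly for small $b$,
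\begin{equation}
|V-V_0|\leq\frac{C}{1+x^2},\quad
\chi\equiv\int\! A\,dx=\pi(1-\mu)+O(b^2).
\label{envelope}
\end{equation}
A gauge transformation removes $A$, leaving only phases $e^{\pm i\chi}$ on waves transmitted in the $\pm x$ directions.

The quadrature field alone already separates width from area. For $\dR=0$ the area of $V_0$ is $\pi w^2/4b^3$, and holding it fixed as $b\to0$ gives a $\delta$-function barrier. We instead take $0<\nu<1/2$, so that $V_0$ has attractive inverse-square tails, and choose $\mu=1/2+\nu$. Differentiation shows that $(x^2+b^2)^{1/4-\nu/2}$ is then an exact zero-energy solution. It contains only the more slowly growing of the two powers $|x|^{1/2\pm\nu}$ allowed by the tails, and so is a resonance. Our principal design has $\nu=1/4$, or
\begin{equation}
a=\frac{3b}{4},\qquad w=\frac{\sqrt7\,b}{4},\qquad \dR=-\frac{3}{14b^2}.
\label{design}
\end{equation}
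This is a peak of height $1/8b^2$ between two shallow wells, so that $\gamma=4v^2b^2$.

We first consider linear scattering at wavenumber $k\geq1$. We set $\epsilon=kb$, and allow a small departure from resonance, $\sigma=(1/2+\nu-\mu)/2$. Throughout, $\nu$ lies in a fixed closed subinterval of $(0,1/2)$, $\epsilon$ is small, and $\sigma=O(\epsilon^{2\nu})$. Constants $C$, and those implied by $O(\cdot)$, are independent of $k$ and $b$. The even ($+$) and odd ($-$) solutions behave as $\cos(kx+\beta_\pm)$ for $x>\ell$, and the reflection and transmission amplitudes obey $\rfl\pm\tra=e^{2i\beta_\pm}$. We will show that
\begin{equation}
\beta_\pm=-\frac\pi4\pm\Big[\frac{\pi\nu}{2}-\vartheta(\kappa_\pm)\Big]+O(\eta),\quad
\eta=\epsilon^{2-2\nu}+\frac1k,
\label{phases}
\end{equation}
where $\vartheta(\kappa)=\arg(1+\kappa e^{i\pi\nu})$ and
\begin{align}
\kappa_+&=-\frac1\rho\,\frac{\Gamma(\sigma-\nu)\,\Gamma(\frac12-\sigma)}{\Gamma(\sigma)\,\Gamma(\frac12-\sigma+\nu)},\nonumber\\
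\kappa_-&=-\rho\,\frac{\Gamma(\frac12+\sigma)\,\Gamma(1-\sigma+\nu)}{\Gamma(\frac12+\sigma-\nu)\,\Gamma(1-\sigma)},\label{kappa}\\
\rho&=\Big(\frac\epsilon2\Big)^{2\nu}\frac{\Gamma(1-\nu)^2}{\Gamma(1+\nu)^2}.\nonumber
\end{align}
The transmission $T=\sin^2(\beta_+-\beta_-)$ is therefore $\bar T+O(\eta)$, with
\begin{equation}
\bar T=\sin^2[\pi\nu-\vartheta(\kappa_+)-\vartheta(\kappa_-)].
\label{Tbar}
\end{equation}

To prove Eq.~(\ref{phases}) we put $y=kx$, and use primes for $y$ derivatives. The stationary equation is $\phi''=(q+p-1)\phi$, with $q=2V_0/k^2$ and, by Eq.~(\ref{envelope}), $|p|\leq C/(k^2+y^2)$. The zero-energy equation $Z''=qZ$ is hypergeometric. In terms of $s=y/\epsilon$, its even and odd solutions are
\begin{align*}
Z_+&\propto(1+s^2)^{(1-\mu)/2}\,{}_2F_1(\sigma,\sigma-\nu;\tfrac12;-s^2),\\
Z_-&\propto s(1+s^2)^{(1-\mu)/2}\,{}_2F_1(\sigma+\tfrac12,\sigma-\nu+\tfrac12;\tfrac32;-s^2).
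\end{align*}
For large $s$, the function ${}_2F_1(a_1,a_2;a_3;-s^2)$ equals
\[
\frac{\Gamma(a_3)\Gamma(a_2-a_1)}{\Gamma(a_2)\Gamma(a_3-a_1)}\,s^{-2a_1}[1+O(s^{-2})]
\]
plus the same expression with $a_1$ and $a_2$ exchanged \cite{DLMF}. We can therefore normalize so that
\begin{equation}
Z_\pm\simeq j_{\mp\nu}+\kappa_\pm j_{\pm\nu},\qquad
j_\lambda=\sqrt{\frac{\pi y}{2}}\,\frac{(y/2)^\lambda}{\Gamma(1+\lambda)},
\label{Zasym}
\end{equation}
and comparing coefficients gives Eq.~(\ref{kappa}). Our assumptions make $\kappa_+$ bounded and $\kappa_-$ small. The Wronskian $W[Z_+,Z_-]=(1-\kappa_+\kappa_-)\sin\pi\nu$ is thus bounded away from zero. With $Y=y+\epsilon$, the same expansion gives $|Z_\pm|+Y|Z_\pm'|\leq CY^{1/2\mp\nu}$ for $0\leq y\leq1$, and $|Z_\pm|\leq Cy^{1/2+\nu}$ for $y\geq1$.

Let $\phi_\pm$ be the exact solutions with the same data as $Z_\pm$ at $y=0$. They satisfy
\[
\phi_\pm(y)=Z_\pm(y)+\int_0^yG(y,y_1)[p(y_1)-1]\phi_\pm(y_1)\,dy_1,
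\]
where $G=[Z_-(y)Z_+(y_1)-Z_+(y)Z_-(y_1)]/W[Z_+,Z_-]$. For $y_1\leq y\leq1$ we have $|G|+Y|\partial_yG|\leq CY^{1/2+\nu}Y_1^{1/2-\nu}$, so iteration gives
\begin{equation}
|\phi_\pm-Z_\pm|+Y|\phi_\pm'-Z_\pm'|\leq CY^{5/2-\nu}\quad(y\leq1).
\label{inner}
\end{equation}
For $y\geq1$, the integral of $|q+p|$ is bounded, and hence so are $\phi_\pm$ and $\phi_\pm'$.

We now compare with $F_\lambda=(\pi y/2)^{1/2}J_\lambda(y)$, for $\lambda=\pm\nu$. With $q_0=(\nu^2-\frac14)/y^2$, these functions obey $F''=(q_0-1)F$, while $j''=q_0j$. The difference $F-j$ satisfies the bound in Eq.~(\ref{inner}) for $\epsilon\leq y\leq1$. Integrating the derivatives of the two Wronskians from $\epsilon$ to $\infty$, we find that the limit of $W[F,\phi]-W[j,Z]$ at infinity is
\begin{multline*}
\big(W[F,\phi]-W[j,Z]\big)_{y=\epsilon}\\
+\int_\epsilon^\infty\!(q-q_0)(F\phi-jZ)\,dy+\int_\epsilon^\infty\! pF\phi\,dy.
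\end{multline*}
The first term is $O(\epsilon^{2-2\nu})$ by Eq.~(\ref{inner}). In the second, $|q-q_0|\leq C\epsilon^2/y^4$, while $|F\phi-jZ|$ is $O(y^{3-2\nu})$ for $y\leq1$ and $O(y^{1+2\nu})$ for $y\geq1$. This term is therefore also $O(\epsilon^{2-2\nu})$. The third is $O(1/k)$. Because $W[F_{-\nu},F_\nu]=W[j_{-\nu},j_\nu]=\sin\pi\nu$, it follows from Eq.~(\ref{Zasym}) that at infinity $\phi_\pm$ agrees with $F_{\mp\nu}+\kappa_\pm F_{\pm\nu}$ up to $O(\eta)$. Finally, $F_\lambda\simeq\cos(y-\pi\lambda/2-\pi/4)$ and $|1+\kappa e^{i\pi\nu}|\geq\sin\pi\nu$, which gives Eq.~(\ref{phases}).

On resonance $\kappa_+=0$, and $\bar T\to\sin^2\pi\nu$ as $b\to0$ for every $k$. Any splitting ratio can thus be selected through $\nu$. For the design of Eq.~(\ref{design}), at $k=v$,
\begin{equation}
T=\tfrac12+c_0\sqrt{vb}+O(vb+1/v),
\label{Tdesign}
\end{equation}
where $c_0=2\sqrt\pi\,\Gamma(\frac34)^2/\Gamma(\frac14)^2\approx0.405$. To compare beam splitters, consider the ratio of the largest to the smallest velocity in the window where $|T-\frac12|\leq h$. For a $\delta$ function of any strength this ratio is $(1+2h)/(1-2h)$. For the barrier of Ref.~\cite{GBG} it is likewise a fixed number, since $T$ depends only on $vw$ and runs from $0$ to $1$ \cite{Jendrzejewski}. By Eq.~(\ref{Tdesign}), our window extends at least from $C/h$ to $h^2/Cb$, so the ratio grows without bound as $b\to0$.

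At finite width, a slight retuning removes both the offset and the slope of $\bar T$ at a chosen velocity $v_0$. We impose $\kappa_+=\kappa_-\equiv\kappa$ and $\pi\nu-2\vartheta(\kappa)=\pi/4$ at $k=v_0$. Since $1/\Gamma(\sigma)$ has a simple zero at $\sigma=0$, the first condition has a solution $\sigma=O(\rho^2)$ that is continuous in $\nu$. As $\kappa=O(\rho)$, the intermediate value theorem then solves the second, with $\nu=1/4+O(\sqrt{v_0b})$. At other velocities $\kappa_\pm=\kappa z^{\mp1}$, where $z=(v/v_0)^{2\nu}$. The angle in Eq.~(\ref{Tbar}) then exceeds $\pi/4$ by $2\vartheta(\kappa)-\vartheta(\kappa z)-\vartheta(\kappa/z)$. Expanding in $\kappa$, we obtain, for $v/v_0$ in any fixed range and $v_0b\to0$,
\begin{equation}
\bar T-\tfrac12\simeq c_0\sqrt{v_0b}\,\big[(v/v_0)^{1/4}-(v_0/v)^{1/4}\big]^2 .
\label{flat}
\end{equation}
The squared bracket is only $0.12$ when the velocity is halved or doubled.

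We next close the guide into a ring of circumference $L$ \cite{Helm15,GBG}, and represent a Sagnac phase $\theta$ by the boundary condition $\psi(x+L)=e^{-i\theta/2}\psi(x)$. The initial state is the soliton $\frac12\,\mathrm{sech}([x+L/4]/2)e^{ivx}$ in $\ket{g_1}$, cut off smoothly at a distance $L/8$ from its center. It splits at time $t_1=L/4v$. The two parts cross at $t_\times=3L/4v$, and recombine at $t_2=5L/4v$. Let $T_2$ be the fraction of the atoms found in $0<x<L/2$ at time $3L/2v$. We fix $\tau>0$ and suppose that $\sqrt v\leq L\leq\tau v$, which allows flight times long enough for fully nonlinear evolution. We also suppose that $v$ is large, and that the assumptions above hold at $k=v$. Our main result for the scalar GPE is then
\begin{align}
T_2(\theta)&=\tfrac12[1-\cos(\theta+2\chi)]+O(\mathcal E),\label{fringe}\\
\mathcal E&=1/v+(vb)^{2-2\nu}+|\bar T(v)-\tfrac12|.\nonumber
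\end{align}
The implied constant may depend on $\tau$, $c$, and the $g_{jk}$, but not on $v$, $b$, $L$, or $\theta$. For the design of Eq.~(\ref{design}) this becomes
\begin{equation}
T_2(\theta)=\tfrac12(1+\sin\theta)+O\big(1/v+\sqrt{vb}\big).
\label{main}
\end{equation}
With the retuned design, the error at $v_0$ improves to $O(1/v_0+[v_0b]^{3/2})$. The geometric phase $2\chi\simeq\pi/2$ has the useful side effect of placing $\theta=0$ at the steepest point of the fringe.

As in Ref.~\cite{HMZ}, we treat the collisions as linear and the flight as free. (Reference~\cite{Hogan} applies that strategy to fixed smooth potentials, which transmit a fast soliton entirely.) Our barrier is not bounded as $b\to0$, so we first need two uniform estimates. Let $e_k(x)$ be a scattering state of $H$ on the line, with either a single incoming or a single outgoing wave of unit amplitude.

First, for $|k-v|\leq v/2$, the amplitudes $\rfl$ and $\tra$, and $e_k(x)$ on $|x|\leq\ell$, are bounded together with each of their $k$ derivatives. To see this, keep $y=kx$ and the data at $y=0$ fixed, and change the wavenumber to a complex $k_1$ with $|k_1-k|\leq1$. This perturbs the equation by $O(1/k)$ on an interval of length $k\ell$. Variation of constants in the bounded basis $\phi_\pm$, followed by Gronwall's inequality, bounds the solutions on this interval and their derivatives at its end. The solutions are analytic in $k_1$, so Cauchy's formula bounds their $k_1$ derivatives. Forming $e_k$, $\rfl$, and $\tra$ requires only division by the asymptotic amplitudes, which we have bounded below.

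Second, with $\|\cdot\|$ the $L^2$ norm on the ring, every smooth $\Phi$ obeys
\begin{equation}
\|\Phi\|_\infty\leq C\sqrt v\,\big(\|\Phi\|+v^{-2}\|H\Phi\|\big).
\label{sup}
\end{equation}
Indeed, with $y=vx$ and $A$ gauged away, $\Phi''+(1-q-p)\Phi=\Phi-2v^{-2}H\Phi$. The coefficients are bounded for $|y|\geq1/2$. The ordinary Sobolev inequality therefore bounds $\Phi$ and $\Phi'$ on $|y|\geq1$ by the $L^2(dy)$ norms of $\Phi$ and $v^{-2}H\Phi$. Variation of constants in the basis $\phi_\pm$ carries the bound on $\Phi$ across $|y|\leq1$. Returning to $x$ supplies the factor $\sqrt v$.

We build an approximate solution from packets
\[
u=e^{i(vx-v^2t/2)}f(x-X,t),\qquad X=v(t-t_j),
\]
and their mirror images, where $j=1,2$. The envelope obeys the free GPE, $i\partial_tf=-\frac12\partial_x^2f-|f|^2f$, and hence so does $u$. Over bounded times, this equation maps bounded sets of Schwartz functions to bounded sets \cite{Hayashi}. On such sets it is Lipschitz in $L^2$, by Gronwall's inequality. Writing $u=\int\hat u(k)e^{ikx}dk$, we define the dressed packet
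\[
\cW u=\int M(k)\,\hat u(k)\,e_k(x)\,dk .
\]
Here $M$ is a smooth cutoff, equal to $1$ for $|k-v|\leq v/4$ and to $0$ for $|k-v|\geq v/2$. We choose the $e_k$ whose only incoming wave is $e^{ikx}$ when $X<0$, and the one whose only outgoing wave is $e^{ikx}$ when $X>0$. Then $H\cW u=\cW(-\frac12\partial_x^2u)$, and so $(i\partial_t-H)\cW u=-\cW(|u|^2u)$ exactly.

Up to a phase independent of $k$, $\hat u=e^{-ikX}\hat f(k-v)$. For $|x|>\ell$, the contribution of $e_k-e^{ikx}$ therefore oscillates as $e^{\pm ik(|x|+|X|)}$, and for $|x|\leq\ell$ it oscillates as $e^{-ikX}$. Integration by parts in $k$, justified by our first estimate, gives
\begin{equation}
|\cW u-u|\leq\frac{C_r}{(1+|x|+|X|)^{r}}+\frac{C_r\,v^{-r}}{(1+|x-X|)^{r}}
\label{dress}
\end{equation}
for every $r$. The last term is due to the cutoff $M$. This bound uses only the Schwartz bounds on the envelope. It therefore also holds with $u$ replaced by $|u|^2u$, and with either function acted on by $v^{-2}\partial_t$ or $v^{-2}\partial_x^2$.

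The approximate solution $\psi_{\mathrm a}$ has four stages. Before $t_1$ it is the dressed incident soliton. At $t_1$ we expand the incoming states $e_k$ in outgoing ones. This gives two receding packets, whose envelopes have Fourier transforms $M\tra e^{i\chi}\hat f$ and $M\rfl\hat f$, and are again bounded in Schwartz space. At $t_\times$ we translate these packets by $\mp L$, with the phases $e^{\pm i\theta/2}$, and dress them as approaching packets. At $t_2$ we again expand in outgoing states. In every stage we cut the function off smoothly between $|x|=3L/4$ and $7L/8$, and wrap it around the ring. All packet centers satisfy $|X|\leq L/2$, and $L\geq\sqrt v$. By Eq.~(\ref{dress}), the errors due to the cutoffs, the initial mismatch, and the jumps in $\psi_{\mathrm a}$ and $H\psi_{\mathrm a}$ between stages are thus smaller than any power of $1/v$.

Consider the residual $R=(i\partial_t-H)\psi_{\mathrm a}+n|\psi_{\mathrm a}|^2\psi_{\mathrm a}$. The cubic terms of each bare packet cancel. What remains involves a difference bounded by Eq.~(\ref{dress}), the overlap of a packet with the support of $n-1$, or the overlap of two packets. Hence
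\begin{equation}
\|R\|+\frac{\|\partial_tR\|}{v^2}\leq\frac C{v^2}+\sum_{j=1,\times,2}\frac{C}{(1+v|t-t_j|)^{2}},
\label{residual}
\end{equation}
and the time integral of this is $O(1/v)$. We also have $\|\psi_{\mathrm a}\|_\infty+v^{-2}\|\partial_t\psi_{\mathrm a}\|_\infty\leq C$.

Now let $\Phi=\psi-\psi_{\mathrm a}$ and $E=\|\Phi\|+v^{-2}\|\partial_t\Phi\|$. The operator $H$ is self-adjoint and static. As long as $\|\Phi\|_\infty\leq1$, the equation for $\Phi$ and its time derivative therefore give
\[
dE/dt\leq CE+\|R\|+v^{-2}\|\partial_tR\|.
\]
The initial value and the jumps of $E$ are $O(v^{-2})$, because $i\partial_t\Phi-H\Phi$ is bounded in $L^2$. Gronwall's inequality gives $E\leq C/v$. Equation~(\ref{sup}) then gives $\|\Phi\|_\infty\leq C/\sqrt v$, so for large $v$ the condition $\|\Phi\|_\infty\leq1$ never fails. We conclude that $\|\psi-\psi_{\mathrm a}\|\leq C/v$ throughout the sequence.

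It remains to follow the envelopes. By Eq.~(\ref{kappa}), $\vartheta(\kappa_\pm)$ changes by $O(|k-v|/v)$ between $v$ and $k$. Acting on an envelope, $\tra$ and $\rfl$ can therefore be replaced, with $L^2$ error $O(\mathcal E)$, by constants $\tra_0$ and $\rfl_0$. Since $\rfl\pm\tra=e^{2i\beta_\pm}$, we may take $|\tra_0|^2=1/2$ and $\rfl_0^2=-\tra_0^2$. To this accuracy the two envelopes leave the barrier differing only by a constant phase. The free GPE preserves this relation, by phase invariance and Lipschitz continuity, however much the envelopes deform in flight. After $t_2$, the right-moving envelope is thus a function of unit norm multiplied by
\[
\tra_0^2\,e^{2i\chi+i\theta/2}+\rfl_0^2\,e^{-i\theta/2}.
\]
The squared modulus of this factor is $\frac12[1-\cos(\theta+2\chi)]$, which proves Eq.~(\ref{fringe}).

We now return to the vector GPE, and let $\Omega$ grow with all other parameters fixed. We will show that, throughout the sequence,
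\begin{equation}
\big\|\Psi-\psi\ket d\big\|\leq C_1/\Omega .
\label{adiabatic}
\end{equation}
Here $C_1$ depends on the other parameters, including $b$ and $L$, but is uniform in $\theta$ and on bounded ranges of $v$. We use the standard first-order adiabatic correction \cite{Kato}. Define $\mathcal L(\Psi)=i\partial_t\Psi-H_0\Psi-\mathcal N(\Psi)$, and let $S=\mathcal L(\psi\ket d)$. This function is smooth, because Eq.~(\ref{sgpe}) has smooth coefficients and data. By that equation it is orthogonal to $\ket d$. It vanishes for $|x|\geq\ell$, where $\ket d=\ket{g_1}$, and also at $t=0$. On $|x|\leq\ell$ the matrix $K$ is invertible on the complement of $\ket d$, because $\Omega_{\mathrm c}\neq0$. We may thus set $\Psi_{\mathrm a}=\psi\ket d+K^{-1}S/\Omega$, which has the correct initial value. Its residual in Eq.~(\ref{vgpe}) is $\mathcal L(\Psi_{\mathrm a})-\mathcal L(\psi\ket d)$, which is $O(1/\Omega)$, as is the time derivative of this residual. The evolution generated by $H_0+\Omega K$ does not increase the norm. With $\Phi=\Psi-\Psi_{\mathrm a}$, the preceding Gronwall argument therefore gives $\|\Phi\|+\|\partial_t\Phi\|=O(1/\Omega)$ as long as $\|\Phi\|_\infty\leq1$. The equation itself then bounds $\|\partial_x^2\Phi\|$ independently of $\Omega$. Interpolation gives $\|\Phi\|_\infty=O(\Omega^{-3/4})$, which closes the argument.

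Equations~(\ref{fringe}) and (\ref{main}) therefore hold for the full $\Lambda$ system, with an additional error $O(C_1/\Omega)$, and the fraction of atoms lost is $O(\Omega^{-2})$. In particular, choose any tolerance and any velocity ratio $\lambda_v>1$. Take $v_1\geq\lambda_v$ large and $L=v_1$, then $b$ small, and finally $\Omega$ large. This single apparatus has a fringe within the tolerance of $\frac12(1+\sin\theta)$ at every velocity from $v_1$ to $\lambda_vv_1$.

The price is paid in laser intensity and stability, for which we give leading-order estimates rather than bounds. For the design of Eq.~(\ref{design}) and $vb\ll1$, the even solution dominates inside the barrier. Restoring the gauge phase, and normalizing to a unit incident wave with Eq.~(\ref{Zasym}), its $\ket{g_1}$ component is
\[
\psi_1=\frac{(\pi^2v/2)^{1/4}}{\Gamma(3/4)}\,\frac{a+ix}{(b+ix)^{3/4}} .
\]
The $\ket{g_1}$ row of Eq.~(\ref{vgpe}) gives $\psi_e\simeq\partial_x^2\psi_1/\Omega$. The probability of spontaneous emission per passage is therefore
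\begin{equation}
\frac{\Gamma_e}{v}\int|\psi_e|^2dx\simeq\frac{0.52\,\Gamma_e}{\Omega^2b^2\sqrt{vb}} .
\end{equation}
The narrowest $^{85}$Rb barrier in the three-state interferometer of Ref.~\cite{GBG} has $w\approx0.02$ and $\Omega=5\times10^4$, and in these units $\Gamma_e\approx4\times10^4$. The same beams give $b\approx0.03$ here, with $\dR\approx-2\pi\times30$~kHz. The estimated loss is about $3\%$ at $vb=0.1$, or $v\approx3$, whereas Ref.~\cite{GBG} reports $2\%$ at its operating velocity $v\approx40$. Reaching such velocities with $vb\ll1$ requires a narrower barrier, and at fixed velocity and loss the control intensity scales as $b^{-9/2}$. Moreover, Eq.~(\ref{kappa}) shows that fractional errors in the amplitude ratios and in $\dR$ should be small compared with $\sqrt{vb}$.

We have described a dark-state barrier that splits a fast bright soliton equally, far below the barrier top, without any tuning of the velocity. Its velocity acceptance can be made arbitrarily wide, unlike that of the purely geometric barrier of Ref.~\cite{GBG} or of an ideal $\delta$ function. We have proved that the resulting interferometer approaches unit contrast in the three-component mean-field model, including decay and unequal scattering lengths. These results are asymptotic, and we have not evaluated the constants in the error bounds. Simulations at moderate $v$ and $vb$, guided by Eqs.~(\ref{Tbar}) and (\ref{flat}), would determine how much of the gain is available with present laser powers.

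\begin{thebibliography}{99}
\bibitem{Strecker} K. E. Strecker, G. B. Partridge, A. G. Truscott, and R. G. Hulet, Nature \textbf{417}, 150 (2002).
\bibitem{Khaykovich} L. Khaykovich \textit{et al.}, Science \textbf{296}, 1290 (2002).
\bibitem{Cornish} S. L. Cornish, S. T. Thompson, and C. E. Wieman, Phys. Rev. Lett. \textbf{96}, 170401 (2006).
\bibitem{Martin} A. D. Martin and J. Ruostekoski, New J. Phys. \textbf{14}, 043040 (2012).
\bibitem{Helm12} J. L. Helm, T. P. Billam, and S. A. Gardiner, Phys. Rev. A \textbf{85}, 053621 (2012).
\bibitem{Polo} J. Polo and V. Ahufinger, Phys. Rev. A \textbf{88}, 053628 (2013).
\bibitem{Helm14} J. L. Helm, S. J. Rooney, C. Weiss, and S. A. Gardiner, Phys. Rev. A \textbf{89}, 033610 (2014).
\bibitem{Helm15} J. L. Helm, S. L. Cornish, and S. A. Gardiner, Phys. Rev. Lett. \textbf{114}, 134101 (2015).
\bibitem{Wales} O. J. Wales \textit{et al.}, Commun. Phys. \textbf{3}, 51 (2020).
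\bibitem{Dum} R. Dum and M. Olshanii, Phys. Rev. Lett. \textbf{76}, 1788 (1996).
\bibitem{Lacki} M. \L\k{a}cki, M. A. Baranov, H. Pichler, and P. Zoller, Phys. Rev. Lett. \textbf{117}, 233001 (2016).
\bibitem{Jendrzejewski} F. Jendrzejewski \textit{et al.}, Phys. Rev. A \textbf{94}, 063422 (2016).
\bibitem{Wang} Y. Wang \textit{et al.}, Phys. Rev. Lett. \textbf{120}, 083601 (2018), and its Supplemental Material.
\bibitem{GBG} C. L. Grimshaw, T. P. Billam, and S. A. Gardiner, Phys. Rev. Lett. \textbf{129}, 040401 (2022); arXiv:2104.11511.
\bibitem{HMZ} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. \textbf{274}, 187 (2007).
\bibitem{Miyazaki} H. Miyazaki and I. Tsutsui, Ann. Phys. (N.Y.) \textbf{299}, 78 (2002); arXiv:quant-ph/0202037.
\bibitem{Burgess} C. P. Burgess, P. Hayman, M. Williams, and L. Zalav\'ari, J. High Energy Phys. 04 (2017) 106; arXiv:1612.07313.
\bibitem{Bienias} P. Bienias \textit{et al.}, Phys. Rev. A \textbf{102}, 013306 (2020).
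\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Secs.~15.8 and 10.17, https://dlmf.nist.gov.
\bibitem{Hogan} C. C. Hogan and J. Murphy, arXiv:2310.06769.
\bibitem{Hayashi} N. Hayashi, K. Nakamitsu, and M. Tsutsumi, Math. Z. \textbf{192}, 637 (1986).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\end{thebibliography}

\end{document}
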